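\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbY}{\mathbb{Y}}
\DeclareMathOperator{\End}{End}

\title[Surjective polymorphisms in girth at least four]{Surjective polymorphisms of \\ reflexive digraphs of girth at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

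\begin{abstract}
Larivi\`ere, Larose and Pazmi\~no Pullas proved that reflexive cycles of girth at least 4 are {\em S\l upecki}: every surjective polymorphism is essentially unary. We characterise the S\l upecki digraphs among all reflexive digraphs of girth at least 4, and show that recognising them is coNP-complete in the symmetric case. For $n$-cycles, we show that taking more than $\lfloor 2n/3\rfloor+1$ values already forces a polymorphism to be essentially unary. This bound is optimal for every $n\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

A finite relational structure is {\em $k$-S\l upecki} if each of its surjective $k$-ary polymorphisms depends on at most one variable, and {\em S\l upecki} if this holds for all $k$. On two or more elements, the latter property makes the quantified constraint satisfaction problem Pspace-complete \cite{BBCJK}. Larivi\`ere, Larose and Pazmi\~no Pullas \cite{LLP} asked for a description of the reflexive digraphs with this property. Their main theorem is that every reflexive cycle of girth at least 4 has it, whatever the orientation of its edges.

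We answer their question for all reflexive digraphs of girth at least 4. It is enough to assume that the digraph is {\em intransitive}, meaning that no three distinct vertices satisfy $x\to y\to z$ and $x\to z$. For a word $W$ on $\{+,-\}$, write $x\,W\,y$ if some walk from $x$ to $y$ follows arcs forwards and backwards as $W$ prescribes. Call $W$ {\em universal} for a digraph if $x\,W\,y$ for all its vertices $x,y$. Let $\End(\bbG)$ be the digraph of endomorphisms of $\bbG$ (see Section \ref{sec-prelim}).

\begin{theorem}\label{thm-main}
Let $\bbG$ be a connected, intransitive reflexive digraph with at least two vertices. Then $\bbG$ is S\l upecki if and only if neither of the following exists:
\begin{enumerate}
\item[(A)] a finite reflexive tree $\bbT$ with a homomorphism onto $\bbG$, such that every word universal for $\bbG$ is universal for $\bbT$;
\item[(B)] endomorphisms $g_1,\dots,g_r$ of $\bbG$, not all equal, that fix a common cycle pointwise, whose images together contain every vertex, and such that $g_i\,W\,g_j$ in $\End(\bbG)$ for all $i,j$ and every word $W$ universal for $\bbG$.
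\end{enumerate}
\end{theorem}

Disconnected digraphs are never S\l upecki. The proof also yields large explicit families.

\begin{corollary}\label{cor-families}
A connected, intransitive reflexive digraph with at least three vertices is S\l upecki in each of the following cases:
\begin{enumerate}
\item it is vertex-transitive;
\item it is symmetric or a poset, and all its vertices have the same eccentricity.
\end{enumerate}
\end{corollary}

This applies, for instance, to hypercubes, to triangle-free distance-regular graphs, and to all maximal triangle-free graphs other than stars. For cycles, surjectivity is much more than is needed, and we find the exact threshold.

\begin{theorem}\label{thm-cycles}
Let $n\geq 4$. A polymorphism of a reflexive $n$-cycle that takes more than $\lfloor 2n/3\rfloor+1$ values has the form $\sigma(x_i)$ for an automorphism $\sigma$. Some reflexive $n$-cycle has a binary polymorphism that depends on both variables and takes $\lfloor 2n/3\rfloor+1$ values.
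\end{theorem}

Since $\lfloor 2n/3\rfloor+1<n$ for $n\geq4$, this contains the theorem of \cite{LLP}, which is not used in the proof. The last result shows that, unless P${}={}$NP, no polynomial-time test can replace Theorem \ref{thm-main}, and that no fixed arity decides the property.

\begin{theorem}\label{thm-limits}
Consider symmetric, triangle-free reflexive digraphs.
\begin{enumerate}
\item Deciding whether such a digraph is S\l upecki is coNP-complete.
\item For every $k\geq 2$, one of them is $k$-S\l upecki but not $(k+1)$-S\l upecki.
\end{enumerate}
\end{theorem}

Before \cite{LLP}, the property had been established for crowns \cite{DR}, directed cycles \cite{F} and endo-trivial digraphs on at least three vertices \cite{LMP}. The closest later work is that of Kunos, Larose and Pazmi\~no Pullas \cite{KLP}. They prove it for the ordinal sums $m\oplus n$ of antichains with $m,n\geq2$, a case of Corollary \ref{cor-families} (2), and they find posets that are 2-S\l upecki but not 3-S\l upecki. For idempotent polymorphisms of triangle-free graphs, see Hazan \cite{H}.

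Our approach takes from \cite{LLP} the idea of lifting to a covering space and then comparing words. We combine it with the rigidity of tight cycles, familiar from graph recolouring \cite{W,LNS,LMS}. For cycles, a diameter estimate then suffices (Lemma \ref{lem-ladder}). In general, we compose a surjective polymorphism with itself until it either factors through a tree or fixes a cycle in one variable (Proposition \ref{prop-structure}). This gives (A) or (B). For the converse, we show that the relevant components of $\End(\bbG)$ have a majority polymorphism (Lemma \ref{lem-component}), so that pairwise conditions on endomorphisms are enough to assemble them into one operation. Section \ref{sec-limits} proves Theorem \ref{thm-limits}. The question of \cite{LLP} remains open for digraphs with transitive triples, where our criterion can fail (Example \ref{ex-square}).

\section{Preliminaries: notation and basic tools}\label{sec-prelim}

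\subsection{Reflexive digraphs}
Every digraph below is reflexive, and finite unless it is a covering space. The vertex set of $\bbG$ is $G$. The terms {\em edge, adjacent, connected, cycle, tree, leaf, degree} and {\em distance} refer to the underlying simple graph. An edge is {\em symmetric} if it carries both arcs. The {\em eccentricity} of a vertex is its largest distance to a vertex. A homomorphism is {\em onto} if it is onto on vertices. A $k$-ary {\em polymorphism} is a homomorphism $\bbG^k\to\bbG$, and it is {\em essentially unary} if it depends on at most one variable.

In $\End(\bbG)$ we have $g\to h$ if $x\to y$ implies $g(x)\to h(y)$. Write $g\sim h$ if $g$ and $h$ lie in the same connected component. Composition is a homomorphism $\End(\bbG)^2\to\End(\bbG)$, so it respects $\sim$. An {\em $i$-slice} of a $k$-ary polymorphism is an endomorphism obtained by fixing all variables except the $i$-th. The resulting map $\bbG^{k-1}\to\End(\bbG)$ is a homomorphism. Hence, if $\bbG$ is connected, all $i$-slices lie in one component.

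The following observations also appear in \cite{KLP}.

\begin{lemma}\label{lem-leaf}
If $\bbG$ is disconnected or has a leaf, then it is not 2-S\l upecki.
\end{lemma}

\begin{proof}
In the first case fix a component $A$, and put $f(x,y)=x$ for $x\in A$ and $f(x,y)=y$ otherwise. In the second, let $l$ be a leaf with neighbour $u$, and put $f(l,y)=u$ for $y\neq l$ and $f(x,y)=x$ otherwise. Both operations are surjective polymorphisms that depend on both variables.
\end{proof}

\subsection{Words}
Let $W=w_1\cdots w_m$ be a word on $\{+,-\}$. Formally, $x\,W\,y$ means that there are vertices $x=x_0,\dots,x_m=y$ with $x_{i-1}\to x_i$ when $w_i=+$ and $x_i\to x_{i-1}$ when $w_i=-$. Loops may be used. Equivalently $y\,\overline{W}\,x$, where $\overline W$ is $W$ read backwards with the signs exchanged. Homomorphisms preserve these relations. A word universal for $\bbG$ is therefore universal for every digraph onto which a power of $\bbG$ maps. Every connected digraph has a universal word. In a symmetric digraph, $x\,W\,y$ just says that $x$ and $y$ are at distance at most $m$.

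A {\em majority} operation satisfies $\mu(x,x,y)=\mu(x,y,x)=\mu(y,x,x)=x$. The next two lemmas are classical in the metric theory of retracts (see \cite{JMP}); we include the short proofs.

\begin{lemma}\label{lem-extend}
Let $\bbM$ have a majority polymorphism $\mu$, let $\bbK$ be a digraph, and let $A\subseteq K$. Suppose that $\phi:A\to M$ is such that $x\,W\,y$ in $\bbK$ implies $\phi(x)\,W\,\phi(y)$, for all $x,y\in A$ and all $W$. Then $\phi$ extends to a homomorphism $\bbK\to\bbM$.
\end{lemma}

\begin{proof}
Let $z\notin A$, and consider the finitely many sets $\{u:\phi(x)\,W\,u\}$ with $x\in A$ and $x\,W\,z$. Any two of them meet, because $x\,W\,z$ and $y\,V\,z$ give $\phi(x)\,W\overline V\,\phi(y)$. If such a set contains two of $u_1,u_2,u_3$, say the first two, then it contains $\mu(u_1,u_2,u_3)$, since $u_3\,W\,u_3$ and $\mu(\phi(x),\phi(x),u_3)=\phi(x)$.

It follows by induction that any $r\geq 3$ of the sets meet: for $i=1,2,3$ take $u_i$ in all of them except possibly the $i$-th, and apply $\mu$. Choose $\phi(z)$ in all the sets. The hypothesis now holds on $A\cup\{z\}$. Continue until $A=K$, and take $W=+$.
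\end{proof}

The {\em median} of three vertices of a tree is the vertex that lies, for each edge, on the same side as at least two of them. It is a majority operation and commutes with automorphisms.

\begin{lemma}\label{lem-median}
The median of a reflexive tree, finite or not, is a polymorphism.
\end{lemma}

\begin{proof}
Let $x_i\to y_i$ for $i=1,2,3$, and suppose the two medians $x$ and $y$ differ. Let $e$ and $e'$ be the first and last edges of the path from $x$ to $y$. At least two $x_i$ are on the side of $e$ containing $x$, and at least two $y_i$ are on the side of $e'$ containing $y$. Some index $i$ has both properties. Since $x_i\to y_i$, this forces $e=e'$, $x_i=x$ and $y_i=y$.
\end{proof}

\subsection{Walks and covering spaces}
We use an elementary form of the homotopy theory of \cite{LT}. A {\em walk} is a sequence of vertices in which consecutive terms are equal or adjacent. A {\em simplex} is a set $\{x,y,z\}$ with $x\to y\to z$ and $x\to z$, repetitions allowed. {\em Homotopy}, written $\simeq$, is the equivalence on walks generated by replacing $u,u$ by $u$, and $u,v,w$ by $u,w$ when $\{u,v,w\}$ is a simplex. Homomorphisms preserve it. A homomorphism is {\em null} if it sends every closed walk to a walk homotopic to a trivial one. A composition with a null factor is null.

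\begin{lemma}\label{lem-homotopy}
Let $\bbG$ be connected.
\begin{enumerate}
\item If $g\to h$ in $\End(\bbG)$ and $\omega$ is a walk from $x$ to $y$, then
$$g(\omega)\cdot(g(y),h(y))\simeq (g(x),h(x))\cdot h(\omega).$$
Hence, if one member of a component is null, all are. If all members of a component fix $c$, their images of a given closed walk at $c$ are homotopic.
\item Let $g_1,\dots,g_k$ be the slices of a polymorphism $f$ through a point $a\in G^k$. For each closed walk $\omega$ at $a$ there are closed walks $\omega_i$ at $a_i$ with $f(\omega)\simeq g_1(\omega_1)\cdots g_k(\omega_k)$. Hence $f$ is null if all its slices are.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a product of two digraphs, and arcs $x\to x'$ and $y\to y'$ of the factors. The sets $\{(x,y),(x',y),(x',y')\}$ and $\{(x,y),(x,y'),(x',y')\}$ are simplices. So, up to homotopy, a step in both coordinates splits into one step in each, and steps in different coordinates commute. For (1), apply this to the evaluation homomorphism $\bbG\times\End(\bbG)\to\bbG$. For (2), sort the steps of $\omega$ by coordinate, using induction on $k$.
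\end{proof}

Now let $\bbG$ be connected and intransitive. Its simplices have at most two elements, so $\simeq$ is ordinary homotopy in the underlying graph, and covering theory for graphs applies (see \cite{S}). We make a covering graph into a reflexive digraph by giving each edge the arcs of its image. We need two standard facts, in which $\bbK$ is connected.
\begin{itemize}
\item The universal cover $\pi:\widehat{\bbG}\to\bbG$ is a tree, whose vertices are the homotopy classes $[\omega]$ of walks starting at a base vertex $c$. Every null homomorphism $\bbK\to\bbG$ lifts to $\widehat\bbG$.
\item Let $\bbR$ be a connected induced subdigraph containing $c$. The cover corresponding to the fundamental group of $\bbR$ consists of a copy of $\bbR$ with disjoint trees attached, one rooted at each of its vertices. A homomorphism $f:\bbK\to\bbG$ with $f(a)=c$ lifts to this cover, with $a$ sent to the copy of $c$, if the image of every closed walk at $a$ is homotopic to a walk in $\bbR$.
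\end{itemize}

The last lemma of this section is a version of the rigidity of tight cycles \cite{W,LNS,LMS}. A similar argument is given for the identity map in \cite{KLP}.

\begin{lemma}\label{lem-frozen}
Let $\bbG$ be intransitive, and let $R$ be a subgraph of its underlying graph with minimum degree at least 2. Let $g$ be an endomorphism that is injective on $R$ and sends no non-symmetric edge of $R$ to a symmetric edge. Then every $h\sim g$ agrees with $g$ on $R$.
\end{lemma}

\begin{proof}
By induction, and by reversing all arcs if necessary, we may assume $g\to h$. Let $xy$ be an edge of $R$. We show that $h(x)\in\{g(x),g(y)\}$; applying this to two neighbours of $x$ gives $h(x)=g(x)$.

If $y\to x$, then $\{g(y),g(x),h(x)\}$ is a simplex and we are done. Otherwise $x\to y$ and $g(y)\not\to g(x)$. The first case gives $h(y)\in\{g(x),g(y)\}$, and $g(y)\to h(y)$ then gives $h(y)=g(y)$. Thus $g(x)\to h(x)\to g(y)$, and $\{g(x),h(x),g(y)\}$ is again a simplex.
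\end{proof}

\section{The sharp bound for cycles}

The aim of this section is Theorem \ref{thm-cycles}. Only alternating words are needed, and we record them by a single number.

\begin{definition}
For a connected digraph $\bbK$, let $L(\bbK)$ be the bipartite graph with vertices $x^+,x^-$ for $x\in K$, and an edge $x^+y^-$ for each arc $x\to y$. Let $\delta(\bbK)$ be its diameter. The edge $x^+x^-$ is the {\em rung} at $x$.
\end{definition}

An onto homomorphism cannot increase $\delta$. Moreover $\delta(\bbK^k)=\delta(\bbK)$. Indeed, the coordinatewise distances between two vertices of $L(\bbK^k)$ have the same parity, and a walk in $L(\bbK)$ can always be lengthened by 2.

\begin{lemma}\label{lem-ladder}
Let the edges of a cycle $\bbG$ be partitioned into two paths $\bbP$ and $\bbQ$, of lengths $\ell$ and $q\geq1$. If $\ell>2q$, then $\delta(\bbG)<\delta(\bbP)$.
\end{lemma}

\begin{proof}
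The graph $L(\bbP)$ is a chain of rungs. Consecutive rungs are joined by two disjoint edges if the corresponding edge of $\bbP$ is symmetric, and by one edge otherwise. The same holds for $L(\bbQ)$, and $L(\bbG)$ is the union of the two chains along their end rungs.

A {\em crossing} is a walk in $L(\bbP)$ from the first rung to the last. Let $\lambda\geq\ell\geq 2q+1$ be the least length of a crossing. Put $\varepsilon=0$ if $\bbP$ is symmetric and $\varepsilon=1$ otherwise.

\medskip
\noindent{\bf Claim.} {\em We have $\delta(\bbP)\geq\lambda+\varepsilon+1$, and every vertex of $L(\bbP)$ lies on a crossing of length at most $\lambda+2\varepsilon$.}

\medskip
\noindent{\em Proof of Claim.} If $\varepsilon=0$, then $L(\bbP)$ is a full ladder. Its two sides are shortest crossings, and opposite corners are at distance $\lambda+1$. If $\varepsilon=1$, a cut edge separates the end rungs. As the graph is bipartite, the distances from the two vertices of an end rung to this edge differ by 1. So the two farther vertices are at distance $\lambda+2$. A shortest crossing meets every rung, so a detour of length 2 reaches any vertex. This proves the claim.

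\medskip
It remains to show that any two vertices $u,v$ of $L(\bbG)$ are at distance at most $\lambda+\varepsilon$. If both are on inner rungs of $L(\bbP)$, following a shortest crossing between these rungs gives the bound $(\lambda-2)+2$. If both are in $L(\bbQ)$, a path using each rung at most once, and at most one edge between consecutive rungs, gives the bound $2q+1\leq\lambda$.

Finally, let $u$ be in $L(\bbQ)$ and $v$ in $L(\bbP)$. Take a crossing through $v$ as in the claim, and join its ends by a path in $L(\bbQ)$ of the kind just described. If this path misses $u$, it does not use the rung containing $u$, so it has length at most $2q$, and we add a detour of length 2. Thus $u$ and $v$ lie on a closed walk of length at most $\lambda+2\varepsilon+2q+2\leq 2(\lambda+\varepsilon)+1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cycles}]
Let $f$ be a $k$-ary polymorphism of an $n$-cycle $\bbG$ with more than $\ell=\lfloor 2n/3\rfloor+1$ values. Note that $2(n-\ell)<\ell\leq n-1$. Suppose that $f$ is null. It then lifts to the two-way infinite path $\widehat\bbG$, and the image of the lift contains a subpath $\bbP$ of length $\ell$. Retracting $\widehat\bbG$ onto $\bbP$, we map $\bbG^k$ onto $\bbP$, so $\delta(\bbP)\leq\delta(\bbG)$. But $\bbP$ is a copy of $\ell$ consecutive edges of $\bbG$, contrary to Lemma \ref{lem-ladder}.

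By Lemma \ref{lem-homotopy} (2), some $i$-slice $\sigma$ is therefore not null. Its image is not contained in a path, so it is onto, and hence an automorphism. By Lemma \ref{lem-frozen} all $i$-slices equal $\sigma$.

For the second statement, let $m=\lfloor 2n/3\rfloor$. Form a cycle from a symmetric path $0,1,\dots,m$ and a directed path $m\to m+1\to\cdots\to n-1\to0$. Suppose that $(0,m)\,W\,(m,0)$ in its square, with $W$ of length less than $m$. Then both coordinates traverse the directed path, in opposite directions. So $W$ has at least $n-m$ letters of each sign, which is impossible as $2(n-m)\geq m$. Let $f(z)$ be the minimum of $m$ and the distance from $z$ to $(0,m)$. This is a homomorphism onto the symmetric path. It takes the value 0 exactly once, so it depends on both variables.
\end{proof}

\section{Digraphs that are not S\l upecki: a characterisation}

Throughout this section, $\bbG$ is connected and intransitive, with $n\geq2$ vertices.

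\subsection{From (A) or (B) to a polymorphism}

\begin{lemma}\label{lem-component}
If all members of a component $\bbM$ of $\End(\bbG)$ fix a vertex $c$, then $\bbM$ has a majority polymorphism.
\end{lemma}

\begin{proof}
Base $\widehat\bbG$ at $c$, and let $\mu$ be its median. For $\mathbf h=(h_1,h_2,h_3)\in M^3$ and $x\in G$, choose a walk $\omega$ from $c$ to $x$ and set
$$\nu(\mathbf h)(x)=\pi\,\mu\big([h_1(\omega)],[h_2(\omega)],[h_3(\omega)]\big).$$
Any other choice is homotopic to $\gamma\cdot\omega$ for a closed walk $\gamma$ at $c$. The three walks $h_i(\gamma)$ are homotopic by Lemma \ref{lem-homotopy} (1). Prefixing by their common class is an automorphism of $\widehat\bbG$ that preserves $\pi$. Hence $\nu$ is well defined.

Suppose that $h_i\to h_i'$ for each $i$, and that $x\to y$. Let $\omega'=\omega\cdot(x,y)$. By Lemma \ref{lem-homotopy} (1), and because $\{h_i(x),h_i'(x),h_i'(y)\}$ is a simplex,
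$$h_i'(\omega')\simeq h_i(\omega)\cdot(h_i(x),h_i'(x),h_i'(y))\simeq h_i(\omega)\cdot(h_i(x),h_i'(y)).$$
So $[h_i(\omega)]\to[h_i'(\omega')]$ in $\widehat\bbG$, and Lemma \ref{lem-median} gives $\nu(\mathbf h)(x)\to\nu(\mathbf h')(y)$. This shows that each $\nu(\mathbf h)$ is an endomorphism and that $\nu:\bbM^3\to\End(\bbG)$ is a homomorphism. It inherits the majority identities from $\mu$. Its image is connected and contains $M$, so it equals $M$.
\end{proof}

\begin{prop}\label{prop-sufficient}
Let $s=\lceil\log_2 n\rceil$. Put $N=s$ if $\bbG$ is symmetric, and $N=n^2s$ otherwise. If (A) or (B) exists, then $\bbG$ is not $(N+1)$-S\l upecki.
\end{prop}

\begin{proof}
We first find distinct $y_1,\dots,y_n\in G^N$ such that, for $i\neq j$, the relation $y_i\,W\,y_j$ holds only when $W$ is universal for $\bbG$. Index the coordinates by triples $(u,v,t)$ with $u,v\in G$ and $1\leq t\leq s$. Give $y_i$ the entry $u$ or $v$ according as the $t$-th binary digit of $i-1$ is 0 or 1. Then every ordered pair of vertices occurs as a coordinate of $(y_i,y_j)$. If $\bbG$ is symmetric, a single pair $(u,v)$ at maximum distance is enough.

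Assume (A). By Lemma \ref{lem-leaf} we may suppose that $\bbG$ contains a cycle. Choose $t_1,\dots,t_n\in T$ with distinct images in $G$. By Lemmas \ref{lem-extend} and \ref{lem-median}, the map $y_i\mapsto t_i$ extends to a homomorphism $\bbG^N\to\bbT$. Composing with $\bbT\to\bbG$ gives a null surjective polymorphism. If it were essentially unary, one of its slices would be a null automorphism, which is impossible in the presence of a cycle. Adding a dummy variable gives arity $N+1$.

Assume (B). After discarding or repeating endomorphisms, we may take $r=n$. Since universal words exist, the $g_i$ lie in one component $\bbM$. By Lemma \ref{lem-frozen} all its members fix the given cycle. By Lemmas \ref{lem-component} and \ref{lem-extend}, the map $y_i\mapsto g_i$ extends to a homomorphism $\phi:\bbG^N\to\bbM$. Then $f(x,y)=\phi(y)(x)$ is a surjective polymorphism of arity $N+1$. It depends on $x$ because $g_1$ is not constant, and on $y$ because the $g_i$ are not all equal.
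\end{proof}

\subsection{From a polymorphism to (A) or (B)}

\begin{prop}\label{prop-structure}
If $\bbG$ is not S\l upecki, then it has a polymorphism $F$, not essentially unary, which is a composition of onto homomorphisms $\bbG^N\to\bbY\to\bbG$ for some $N$. Here $\bbY$ consists of an induced subdigraph $\bbR$ of $\bbG$ with disjoint finite trees attached, the second map is the identity on $R$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\bbR$ is a single vertex, so that $\bbY$ is a tree;
\item[(ii)] $\bbR$ has minimum degree at least 2, and the 1-slices of $F$ lie in a component $\bbM$ of $\End(\bbG)$ whose members all fix $R$ pointwise and which contains some $e$ with $e\circ e=e$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be a surjective $k$-ary polymorphism that is not essentially unary, and choose an $i$-slice $g_i$ for each $i$. Put $f_1=f$ and $f_{j+1}=f(f_j,\dots,f_j)$, where the $k$ copies of $f_j$ have disjoint sets of variables. Each $f_j$ is onto, and consequently none is essentially unary. The variables of $f_j$ are indexed by sequences $(i_1,\dots,i_j)$. A slice in such a variable is a composition of slices of $f$, and lies in the component of $g_{i_1}\circ\cdots\circ g_{i_j}$. Let $\Sigma$ be the finite semigroup generated by the $g_i$.

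\medskip
\noindent{\em Case 1: the image of every idempotent of $\Sigma$ is a tree.} Then these idempotents are null. For large $m$, every product $s_1\cdots s_m$ in $\Sigma$ has an idempotent factor. To see this, colour each pair $0\leq i<j\leq m$ by $s_{i+1}\cdots s_j$, and take a monochromatic triangle by Ramsey's theorem. So every such product is null, and $F=f_m$ is null by Lemma \ref{lem-homotopy}. Let $\bbY$ be the image of a lift of $F$ to $\widehat\bbG$. This gives (i).

\medskip
\noindent{\em Case 2: some idempotent $e=g_{i_1}\circ\cdots\circ g_{i_j}$ has an image $\bbE$ containing a cycle.} Let $F=f_j$, with the variable $(i_1,\dots,i_j)$ placed first, and let $\bbM$ be the component of $e$. Obtain $\bbR$ from $\bbE$ by deleting leaves until none is left. Since $e$ fixes $R$ pointwise, so does every member of $\bbM$, by Lemma \ref{lem-frozen}. Thus $F(x,y)=x$ for all $x\in R$ and $y\in G^{N-1}$.

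Choose $c\in R$, and let $a=(c,\dots,c)$. All slices of $F$ through $a$ other than the first are constant. By Lemma \ref{lem-homotopy}, the image under $F$ of a closed walk at $a$ is homotopic to $e(\omega)$ for some closed walk $\omega$ at $c$. This walk lies in $\bbE$, so it is homotopic to a walk in $\bbR$. Hence $F$ lifts to the cover associated with $\bbR$. The image $\bbY$ of the lift is finite and connected, and contains the copy of $\bbR$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
One direction is Proposition \ref{prop-sufficient}. For the other, apply Proposition \ref{prop-structure}. In case (i), the tree $\bbY$ is as in (A). In case (ii), the 1-slices of $F$ are as in (B). Indeed, they fix a cycle of $\bbR$, their images cover $G$, and they are not all equal. They form the image of a homomorphism $\bbG^{N-1}\to\End(\bbG)$, so any two are related by every word universal for $\bbG$.
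\end{proof}

Together with Proposition \ref{prop-sufficient}, this bounds the arity that needs to be examined.

\begin{corollary}\label{cor-arity}
The digraph $\bbG$ is S\l upecki if and only if it is $(n^2\lceil\log_2n\rceil+1)$-S\l upecki. If $\bbG$ is symmetric, arity $\lceil\log_2n\rceil+1$ suffices. \qed
\end{corollary}

\subsection{Proof of Corollary \ref{cor-families}}

\begin{lemma}\label{lem-centre}
If $n\geq3$ and $\bbG$ is not S\l upecki, then there is a vertex $c$ with the following property: whenever $V$ is a universal word with its first letter removed, $c\,V\,y$ for all $y\in G$.
\end{lemma}

\begin{proof}
There are onto homomorphisms $\bbG^N\to\bbY\to\bbG$ such that $\bbY$ has a leaf. If $\bbG$ has a leaf, take $\bbY=\bbG$. Otherwise use Proposition \ref{prop-structure}: there $\bbY\neq\bbR$, since $R=G$ would make $F$ a projection.

Let $l$ be a leaf of $\bbY$, with neighbour $u$. Let $W$ be universal for $\bbG$, hence for $\bbY$, and let $V$ be $W$ without its first letter. For $y\neq l$, take a walk witnessing $l\,W\,y$ and replace $l$ by $u$ throughout. Its first step becomes a loop, so $u\,V\,y$. Next take $z\notin\{l,u\}$. A walk witnessing $z\,W\,l$ has a step from $u$ to $l$, and this is not its first step. Using loops for the other letters, we get $u\,V\,l$. Let $c$ be the image of $u$ in $G$.
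\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-families}]
Suppose that $\bbG$ is not S\l upecki, and take $c$ as in the lemma. If $\bbG$ is vertex-transitive, then removing the first letter of a shortest universal word leaves a universal word, a contradiction.

Now suppose that every vertex has eccentricity $D$. If $\bbG$ is symmetric, the words of length $D$ are universal, so $c$ has eccentricity at most $D-1$, a contradiction. If $\bbG$ is a poset, each vertex is minimal or maximal, so all paths alternate, and both alternating words of length $D+1$ are universal. Thus $c$ reaches every vertex along either alternating word of length $D$. For one of the two, the first step from $c$ must be a loop, and we get the same contradiction.
\end{proof}

In contrast with cycles, the answer in general depends on the orientation.

\begin{example}
The symmetric $K_{2,5}$ is S\l upecki by Corollary \ref{cor-families}. Name its sides $\{c,d\}$ and $\{b,s_1,s_2,t_1,t_2\}$. Keep the edges at $b$ symmetric, and orient the others away from the $s_i$ and towards the $t_i$. The pairs among the $s_i$ and $t_i$ force every universal word to contain $++$, $--$, $+-$ and $-+$ as subsequences. Every such word is universal for the spanning tree formed by $bd$ and the edges at $c$. By (A), this orientation is not S\l upecki.
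\end{example}

\section{Limits of the characterisation}\label{sec-limits}

Until the final example, all digraphs are symmetric, and we describe them by their underlying graphs.

\subsection{Recognition is coNP-complete}

\begin{proof}[Proof of Theorem \ref{thm-limits} (1)]
We may restrict attention to connected $\bbG$ with $n\geq 2$ vertices. Let $D$ be the diameter. A tree as in (A) has diameter at most $D$, and breadth-first search from the image of its central vertex or edge gives a spanning tree of $\bbG$ of diameter $D$. Conversely, such a spanning tree satisfies (A). A family as in (B) is certified by $n$ endomorphisms and walks of length at most $D$ between them. So the problem is in coNP.

For hardness we use the NP-completeness of 3-colourability for triangle-free graphs \cite{MP}. Let $I$ be such a graph. After adding bridges, we may assume it is connected. Fix a vertex $v_0$ of $I$, and build a graph $H$ as follows.
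\begin{itemize}
\item For each vertex $v$ of $I$, take vertices $(v,i)$ for $0\leq i\leq3$, and vertices $p_v,q_v$ adjacent to all four. Write $c=(v_0,1)$ and $w=(v_0,0)$.
\item For each edge $vv'$ of $I$, join $(v,0)$ to $(v',0)$, and join $(v,i)$ to $(v',j)$ for all distinct $i,j\in\{1,2,3\}$.
\item For each neighbour $v$ of $v_0$, add a vertex $z_v$ adjacent to $(v,0)$ and $c$. For every other $v\neq v_0$, join $p_v$ to $c$.
\item Add vertices $b,b'$, each adjacent to $c$ and $w$, and a vertex $x$ adjacent to $b$ and $b'$.
\end{itemize}
The neighbours of $c$ are pairwise non-adjacent and $H-c$ has no triangle, so $H$ is triangle-free. Let $S$ consist of all $p_v$, all $q_v$, and all $(v,i)$ with $i\neq0$. Every vertex of $H$ is within distance 3 of $c$, and those outside $S$ are within distance 2.

Obtain $\bbG$ by joining one new vertex to each member of $S$ by its own path of length 14. Call these the {\em long paths}. Any two vertices lie on a closed walk of length at most 40, so $D\leq20$. Collapsing $H$ to a point shows that every vertex has eccentricity at least 14. We prove that $I$ is 3-colourable if and only if $\bbG$ is not S\l upecki.

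Let $\kappa$ be a 3-colouring with $\kappa(v_0)=1$. For each walk $c,t,u$, define an endomorphism $h_{t,u}$ by
$$(v,0)\mapsto(v,\kappa(v)),\qquad z_v\mapsto c,\qquad b,b'\mapsto t,\qquad x\mapsto u,$$
fixing all other vertices. These maps fix the cycle $p_{v_0},(v_0,1),q_{v_0},(v_0,2)$. Every vertex that is moved is within distance 2 of $c$, so their images cover $G$. The sequence $h_{t,u},h_{t,t},h_{c,c}$ is a walk in $\End(\bbG)$, so any two of the maps are at distance at most $4\leq D$. Thus they satisfy (B).

Conversely, suppose that $\bbG$ is not S\l upecki, and apply Proposition \ref{prop-structure}.

\medskip
\noindent{\bf Claim.} {\em Case (ii) holds, and $\bbR$ contains all the long paths.}

\medskip
\noindent{\em Proof of Claim.} Let $l$ be a vertex of $\bbY$ farthest from $R$, and suppose its distance from $R$ is at least 7. Let $u$ be its ancestor at distance 7 in the attached rooted tree. All descendants of $u$ are within distance 7 of $u$. Every path from $l$ to any other vertex passes through $u$, and $\bbY$ has diameter at most 20. So $u$ has eccentricity at most 13, and so does its image in $\bbG$, a contradiction. Hence every vertex of $\bbG$ is within distance 6 of $R$, and $R$ contains an inner vertex of every long path. This excludes (i). As $\bbR$ has minimum degree at least 2, the claim follows.

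\medskip
Each $h\in M$ fixes $p_v$ and $q_v$, so $h(v,0)=(v,\kappa(v))$ for some $\kappa(v)$. Since $I$ is connected, $\kappa$ is either a 3-colouring or identically zero. Assume that $I$ is not 3-colourable. Then every $h\in M$ fixes all vertices except possibly $b,b',x$ and the $z_v$.

Since $\bbG$ is triangle-free, the common neighbours of two vertices are pairwise non-adjacent. Consequently, if all members of $\bbM$ send two neighbours of a vertex to the same two distinct non-adjacent vertices, then they all agree at that vertex. This applies to $b$, $b'$ and each $z_v$. So every $h\in M$ agrees with $e$ except possibly at $x$. As $F$ is not essentially unary, $|M|>1$, and the same observation applied to $x$ gives $e(b)=e(b')$.

Without loss of generality $e(b')\neq b'$. Since $e\circ e=e$, the vertex $b'$ is not in the image of $e$. Nor is it $h(x)$ for any $h\in M$: the vertex $h(x)$ is equal or adjacent to $e(b')$, whereas $b'$ and $e(b')$ are distinct neighbours of $c$. Thus $F$ omits $b'$, a contradiction.
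\end{proof}

\subsection{Every arity is needed}
For $m\geq5$, let $B$ be the tree on $m$ vertices obtained from a path $b_1,\dots,b_5$ by attaching $m-5$ leaves to $b_3$. Form $\bbG_m$ by adding a vertex $c$ and, for each $b\in B$, a vertex $a_b$ adjacent to $b$ and $c$. This graph has girth 5. Its only vertex of eccentricity at most 2 is $c$, and its only pair at distance at least 4 is $\{b_1,b_5\}$. Deleting the edges of $B$ leaves a spanning tree $\bbS$, in which distinct vertices of $B$ are at distance 4.

\begin{prop}\label{prop-arity}
For $k\geq 2$, the digraph $\bbG_m$ is $k$-S\l upecki if and only if $2^k<m$.
\end{prop}

\begin{proof}
Suppose that $m\leq2^k$. Choose $m$ points of $\{b_1,b_5\}^k$; they are pairwise at distance 4. By Lemmas \ref{lem-extend} and \ref{lem-median}, a bijection from these points to $B$ extends to a homomorphism $\bbG_m^k\to\bbS$. Its image is connected, so it is onto. As a polymorphism it is null, and hence not essentially unary.

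Now let $2^k<m$, and let $f$ be a surjective $k$-ary polymorphism. The point $\bar c=(c,\dots,c)$ has eccentricity 2, so $f(\bar c)=c$. Suppose that $f$ is null. The image of a lift of $f$ lies in a ball of radius 2 about a preimage of $c$, and this ball is a copy of $\bbS$. Preimages under $f$ of the $m$ vertices of $B$ are therefore pairwise at distance at least 4. Any two of them have the entries $b_1$ and $b_5$ in some coordinate, so their sets of coordinates equal to $b_1$ are distinct. This gives $m\leq 2^k$, a contradiction.

By Lemma \ref{lem-homotopy} (2), some slice $g$ through $\bar c$, say the first, is not null. Call an edge of $B$ {\em live} for an endomorphism if it is sent onto an edge of $B$. An endomorphism fixing $c$ sends no edge of $\bbS$ onto an edge of $B$, and no vertex outside $B$ into $B$. In particular $g$ has a live edge. Moreover, if $bb'$ is live for an endomorphism fixing $c$, that endomorphism is injective on the cycle $c,a_b,b,b',a_{b'}$. By Lemma \ref{lem-frozen}, all 1-slices therefore fix $c$, have the same live edges, and agree with $g$ on the set $Z$ of ends of these edges.

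Let $b\in B$, and write $b=h(y)$ with $h$ a 1-slice; then $y\in B$. The tree $B$ has diameter 4 and $Z$ contains two adjacent vertices, so a shortest path in $B$ from $y$ to $Z$ has length at most 3. Let $z$ be its end. The path has no live edge, so $h$ sends it to a walk in $\bbS$ from $b$ to $g(z)\in B$. Hence $b=g(z)$. Thus $g(Z)=B$, which forces $Z=B$. Finally, every 1-slice sends $a_b$ to the unique common neighbour of $c$ and $g(b)$. So all 1-slices are equal, and $f$ is essentially unary.
\end{proof}

Taking $m=2^k+1$ proves Theorem \ref{thm-limits} (2). As $\bbG_m$ has $2m+1$ vertices, it also shows that the symmetric bound in Corollary \ref{cor-arity} cannot be lowered by more than 2.

\subsection{Intransitivity is needed}

\begin{example}\label{ex-square}
Let $\bbC$ be the directed 4-cycle and let $\bbG=\bbC^2$. The operation $((x,y),(x',y'))\mapsto(x,y')$ shows that $\bbG$ is not S\l upecki. The word $+++$ is universal, so a tree as in (A) would be symmetric, and its image in $\bbG$ would be a single vertex.

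An endomorphism of $\bbG$ is a pair of binary polymorphisms of $\bbC$. Each has a strongly connected image, so by Theorem \ref{thm-cycles} it is constant or of the form $\sigma(x_i)$. By Lemma \ref{lem-frozen} applied to its slices, a coordinate of the latter form does not change within a component of $\End(\bbG)$. So two endomorphisms in one component that agree at a vertex are equal, and no family as in (B) exists either.
\end{example}

\end{document}
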